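# Sharp Variance and Covariance Inequalities for Truncated Joint Normal Distribution with Arbitrary Covariance Matrix

Claude

*Autonomous unpublished manuscript*

*Abstract*: Let $X$ follow the $N_v(0,\Lambda)$ distribution truncated to a centered ellipsoid, with $\Lambda$ arbitrary. We prove that $\mathrm{cov}(X_n^2,X_m^2)\le 2\{\mathrm{cov}(X_n,X_m)\}^2$ for all $n,m$. This sharpens the variance inequality of Mukerjee and Ong and extends their covariance inequality beyond diagonal $\Lambda$. More generally, the expected product of two nonnegative quadratic forms in $X$ lies between $11/20$ and $1$ times its value for the normal vector with the same covariance matrix as $X$. Both constants are optimal. Truncation may be replaced by any nonincreasing log-concave weight, and log-concavity is necessary. We also prove a conjectured description of the covariance matrices that spherical truncation can produce.

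*Key words*: Covariance matrix reconstruction; Isserlis formula; log-concavity; quadratic form; total positivity.

*AMS Subject Classifications*: 60E15, 62H10.

## 1. Introduction

Let $\Lambda$ and $Q$ be positive definite matrices of order $v\ge1$, and let $X=(X_1,\dots,X_v)^T$ have density
$$f(x)=c\exp(-\tfrac12x^T\Lambda^{-1}x)\,w(x^TQx),\tag{1.1}$$
where $w:[0,\infty)\to[0,\infty)$ is nonincreasing, log-concave and not almost everywhere zero. If $w$ is the indicator of $[0,\rho)$, this is $N_v(0,\Lambda)$ truncated to an ellipsoid, which is a ball when $Q=I$. Write $\Sigma=(\sigma_{nm})$ for the covariance matrix of $X$. For the ball and $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_v)$, Mukerjee and Ong [9] proved that
$$\mathrm{var}(X_n^2)\le2\lambda_n\sigma_{nn},\qquad \mathrm{cov}(X_n^2,X_m^2)\le0\quad(n\ne m).\tag{1.2}$$
These inequalities had been proposed in [10, 12] in connection with the recovery of $\Lambda$ from $\Sigma$.

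The first bound in (1.2) becomes uninformative as $\lambda_n\to\infty$, and the second fails for general $\Lambda$. We show that every density (1.1) satisfies
$$\mathrm{cov}(X_n^2,X_m^2)\le2\sigma_{nm}^2,\qquad1\le n,m\le v.\tag{1.3}$$
In the setting of (1.2), $\Sigma$ is diagonal and $\sigma_{nn}<\lambda_n$. Hence (1.3) contains the second inequality and improves the first. It is in turn a special case of our main result. Put
$$\Omega(A,B)=\mathrm{tr}(A\Sigma)\,\mathrm{tr}(B\Sigma)+2\,\mathrm{tr}(A\Sigma B\Sigma).$$
By Isserlis' formula [5], this equals $E\{(Z^TAZ)(Z^TBZ)\}$ for $Z\sim N_v(0,\Sigma)$.

**Theorem 1.** *If $X$ has density (1.1), then for all nonnegative definite $A$ and $B$,*
$$\tfrac{11}{20}\,\Omega(A,B)\le E\{(X^TAX)(X^TBX)\}\le\Omega(A,B).\tag{1.4}$$
*The upper bound is strict if $w$ has bounded support and $A,B\neq0$. For every $v\ge2$, both constants are best possible, even for truncation to a ball.*

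In particular, any two uncorrelated linear functions of $X$ have nonpositively correlated squares.

The closest earlier results are the following. Wojtaszczyk's theorem [14] on generalized Orlicz balls gives negative association of $|X_1|,\dots,|X_v|$ under truncation when $\Lambda$ and $Q$ are diagonal. It is tied to the principal axes. The (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey [4] gives $\mathrm{var}(X^TAX)\le2\,\mathrm{tr}(A\Lambda A\Sigma)$, which includes the first part of (1.2). Letwin [8] recently obtained $\mathrm{var}(X^TAX)\le8\,\mathrm{tr}\{(A\Sigma)^2\}$ for all centered log-concave vectors. For (1.1) and nonnegative definite $A$, Theorem 1 gives the bound $2\,\mathrm{tr}\{(A\Sigma)^2\}$. This improves both estimates, since $\Sigma\le\Lambda$. Inequality (1.3) has the form of Lebowitz's inequality for ferromagnets [7], but it needs no sign condition on the entries of $\Lambda^{-1}$.

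Log-concavity alone settles the upper bound along the principal axes. In other directions, terms of both signs appear and their sizes must be compared. Section 2 gives a matrix lemma for this purpose and proves the lower bound. Section 3 proves the upper bound by reducing it to a one-parameter family of kernels. Section 4 treats sharpness and reconstruction. The required property of the kernels is established in Section 5.

## 2. Proof of lower bound

Inequality (1.4) is invariant under linear changes of variable. We may thus take $Q=I$ and $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_v)$, with $\lambda_1\ge\dots\ge\lambda_v$. Absorb the factor $\exp\{-r/(2\lambda_1)\}$ into $w(r)$. The density becomes
$$c\exp\Big(-\sum_is_ix_i^2\Big)w(x^Tx),\qquad0=s_1\le\dots\le s_v,$$
where $w$ is nonincreasing, log-concave and exponentially decaying. Define
$$H(r)=c\int_{\mathbb R^v}\exp\Big(-\sum_is_ix_i^2\Big)w(r+x^Tx)\,dx,\qquad r\ge0.$$
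Then $H(0)=1$. The integrand is jointly log-concave in $(r,x)$, so $H$ is log-concave by Prékopa's theorem on marginals [13]. For $s,t\ge0$, let
$$u(s)=\int_0^\infty e^{-sr}H(r)\,dr,\qquad u(s,t)=\int_0^\infty\!\!\int_0^\infty e^{-sr-tr'}H(r+r')\,dr\,dr'.$$

For measurable $h\ge0$, Fubini's theorem gives
$$\int_{\mathbb R}x^2h(x^2)\,dx=\frac12\int_0^\infty\!\!\int_{\mathbb R}h(r+x^2)\,dx\,dr,\qquad \int_{\mathbb R}x^4h(x^2)\,dx=\frac34\int_0^\infty\!\!\int_{\mathbb R}r\,h(r+x^2)\,dx\,dr.$$
Shift identities of this kind are familiar from [3]. Applying them coordinatewise, with $\delta_{ij}$ the Kronecker symbol, we get
$$E(X_i^2)=\tfrac12u(s_i),\qquad E(X_i^2X_j^2)=\tfrac14(1+2\delta_{ij})\,u(s_i,s_j).\tag{2.1}$$

By bilinearity, it is enough to prove (1.4) for $A=aa^T$ and $B=bb^T$. For a symmetric matrix $M$, write
$$q_{a,b}[M_{ij}]=\sum_{i,j}M_{ij}(a_i^2b_j^2+2a_ib_ia_jb_j).$$
The density is even in each coordinate, so (2.1) yields
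$$4E\{(a^TX)^2(b^TX)^2\}=q_{a,b}[u(s_i,s_j)],\qquad4\,\Omega(aa^T,bb^T)=q_{a,b}[u(s_i)u(s_j)].\tag{2.2}$$

Call $M$ *admissible* if $q_{a,b}[M_{ij}]\ge0$ for all $a,b$. Admissibility is preserved by nonnegative mixtures. It is also preserved on replacing $M_{ij}$ by $d_id_jM_{ij}$ with $d_i>0$, because this amounts to multiplying $a_i$ and $b_i$ by $d_i^{1/2}$.

**Lemma 1.** *Let $M$ be symmetric with entries in $[m,9m]$, where $m\ge0$. If $M_{ij}$ is nonincreasing in both indices, or nondecreasing in both, then $M$ is admissible.*

*Proof.* Reversing the indices if necessary, take $M$ nonincreasing. Since
$$M_{ij}=\frac18\int_m^{9m}\big(1+8\cdot\mathbf 1\{M_{ij}>\tau\}\big)\,d\tau,$$
we may suppose that every entry is $1$ or $9$. Let $l$ be the number of diagonal entries equal to $9$. Then $M_{ij}=9$ for $i,j\le l$, and $M_{ij}=1$ for $i,j>l$.

Let $y$ and $z$ be the positive and negative parts of the vector $(a_ib_i)$. From $a_i^2b_j^2+a_j^2b_i^2\ge2|a_ib_ia_jb_j|$, we obtain
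$$q_{a,b}[M_{ij}]\ge3y^TMy+3z^TMz-2y^TMz.$$
Put $Y_1=\sum_{i\le l}y_i$ and $Y_2=\sum_{i>l}y_i$, and define $Z_1,Z_2$ similarly. Then $y^TMy\ge9Y_1^2+2Y_1Y_2+Y_2^2$, and likewise for $z$. Also,
$$y^TMz\le9(Y_1Z_1+Y_1Z_2+Y_2Z_1)+Y_2Z_2.$$
Substitution gives
$$q_{a,b}[M_{ij}]\ge2(3Y_1+Y_2-3Z_1-Z_2)^2+(3Y_1-Y_2+3Z_1-Z_2)^2\ge0.\qquad\square$$

Now put $T(s,t)=u(s,t)/\{u(s)u(t)\}$. This is the mean of the function
$$r\mapsto\frac1{u(s)}\int_0^\infty e^{-sr'}\frac{H(r+r')}{H(r)}\,dr'$$
under the density $e^{-tr}H(r)/u(t)$. The function equals $1$ at $r=0$, and it is nonincreasing because $H$ is log-concave. The densities have monotone likelihood ratio and decrease stochastically with $t$. Hence $T\le1$, and $T$ is nondecreasing in $t$. By symmetry, it is nondecreasing in $s$ as well.

The variable $X_1$ is symmetric and unimodal, hence a scale mixture of symmetric uniform variables. Thus $E(X_1^4)\ge\frac95\{E(X_1^2)\}^2$. As $s_1=0$, this and (2.1) give $T(0,0)\ge3/5$.

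The entries $T(s_i,s_j)-\frac{11}{20}$ therefore lie in $[\frac1{20},\frac9{20}]$, and Lemma 1 applies. Multiplying them by $u(s_i)u(s_j)$ and using (2.2), we obtain the lower bound in (1.4).

## 3. Proof of upper bound

Let $G(s,t)=u(s)u(t)-u(s,t)$. By (2.2), we must show that $[G(s_i,s_j)]$ is admissible. For $\alpha,\beta>0$, define
$$N_\beta(s)=\int_0^\beta e^{-sr}(\beta-r)^{-1/2}dr,\qquad D_\alpha(s)=\int_0^\alpha N_\beta(s)\,d\beta=2\int_0^\alpha e^{-sr}(\alpha-r)^{1/2}dr,$$
$$G_{\alpha\beta}(s,t)=\frac{N_\beta(s)D_\alpha(t)-N_\beta(t)D_\alpha(s)}{t-s}.$$
Here and below, difference quotients are extended by continuity.

**Lemma 2.** *There is a nonnegative measure $\nu$ on $\{0<\alpha\le\beta\}$ such that*
$$G(s,t)=\int G_{\alpha\beta}(s,t)\,d\nu(\alpha,\beta),\qquad s,t\ge0.$$
*If $w$ has bounded support, then $\nu\ne0$.*

*Proof.* We use a symmetrization in the spirit of the convolution theorem for increasing hazard rates [1]. Let
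$$W(r)=c\int_{\mathbb R^{v-1}}\exp\Big(-\sum_{i\ge2}s_ix_i^2\Big)\,w\Big(r+\sum_{i\ge2}x_i^2\Big)\,dx_2\cdots dx_v,$$
with $W=cw$ if $v=1$. Then $W$ is nonincreasing and exponentially decaying, and it is log-concave by Prékopa's theorem. Put $\rho=\sup\{r:W(r)>0\}$. On $(0,\rho)$, the right derivative $p$ of $-\log W$ is nonnegative and nondecreasing. The measure $\mu=-dW$ has density $pW$ there, together with an atom of mass $W(\rho-)$ at $\rho$ if $\rho<\infty$.

Since $s_1=0$, we have $H(r)=\int_r^\infty W(\beta)(\beta-r)^{-1/2}d\beta$. Consequently,
$$u(s)=\int N_\alpha(s)W(\alpha)\,d\alpha=\int D_\beta(s)\,d\mu(\beta),\qquad 1=H(0)=\int2\beta^{1/2}d\mu(\beta).$$
Integration by parts gives $N_\beta(s)+sD_\beta(s)=2\beta^{1/2}$. Hence $1-su(s)=\int N_\beta(s)\,d\mu(\beta)$.

Also $(t-s)u(s,t)=u(s)-u(t)$, so that
$$(t-s)G(s,t)=\{1-su(s)\}u(t)-\{1-tu(t)\}u(s).$$
It follows that
$$G(s,t)=\iint J(\alpha,\beta)W(\alpha)\,d\alpha\,d\mu(\beta),\qquad J(\alpha,\beta)=\frac{N_\beta(s)N_\alpha(t)-N_\beta(t)N_\alpha(s)}{t-s}.$$
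The bounds $|N_\beta|\le2\beta^{1/2}$ and $|N'_\beta|\le2\beta^{3/2}$ give $|J|\le4(\alpha+\beta)(\alpha\beta)^{1/2}$. This extends the formula to $s=t$ and justifies the rearrangements below.

As $J$ is antisymmetric in $(\alpha,\beta)$,
$$G(s,t)=\int_0^\rho W(\beta)\int_0^\beta J(\alpha,\beta)\,W(\alpha)\{p(\beta)-p(\alpha)\}\,d\alpha\,d\beta+W(\rho-)\int_0^\rho J(\alpha,\rho)W(\alpha)\,d\alpha,\tag{3.1}$$
where the last term is absent if $\rho=\infty$. Both $W(\alpha)\{p(\beta)-p(\alpha)\}$ and $W(\alpha)$ are nonnegative and nonincreasing in $\alpha$ over their ranges of integration. Each is therefore the integral of the indicators of its upper level sets, which are intervals with left endpoint $0$. Since
$$\int_0^\alpha J(\alpha',\beta)\,d\alpha'=G_{\alpha\beta}(s,t),$$
formula (3.1) gives the representation, with $\nu$ independent of $s,t$.

If $\rho<\infty$, then either $W(\rho-)>0$ or $p$ is unbounded. In both cases $\nu\ne0$. □

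Fix $0<\alpha\le\beta$, and take $\varepsilon=\alpha/\beta$ in the notation of Section 5. Then $N_\beta(s)=2\beta^{1/2}L_0(\beta s)$ and $D_\alpha(s)=\frac43\alpha^{3/2}L_1(\beta s)$. Hence
$$G_{\alpha\beta}(s_i,s_j)=\tfrac83(\alpha\beta)^{3/2}\,d_id_j\,R(\beta s_i,\beta s_j),\qquad d_i=L_0(\beta s_i)\,\eta(\beta s_i).$$
By Theorem 2 in Section 5, each $d_i$ is positive, and $R$ is nonincreasing in each argument with values in an interval $[m_0,m_1]$, where $m_1<9m_0$.

Put $\theta=(9m_0-m_1)/8>0$. Then $m_1-\theta=9(m_0-\theta)\ge0$, so Lemma 1 applies to $[R(\beta s_i,\beta s_j)-\theta]$. Therefore
$$q_{a,b}[R(\beta s_i,\beta s_j)]\ge\theta\,(a^Ta)(b^Tb).$$
Thus $q_{a,b}[G_{\alpha\beta}(s_i,s_j)]>0$ whenever $a,b\ne0$. Integrating with respect to $\nu$ proves the upper bound in (1.4), including the assertion of strictness.

## 4. Sharpness and covariance matrix reconstruction

Consider truncation to the ball $x^Tx<\rho$. As $\rho\to\infty$, the moments converge to normal moments, so the constant $1$ in (1.4) is optimal.

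Next take $v\ge2$ and $\rho=1$, and let $\lambda_1\to\infty$ and $\lambda_2,\dots,\lambda_v\to0$. By dominated convergence, the joint moments of $Z_i=X_i/\sigma_{ii}^{1/2}$, $i=1,2$, tend to those of an independent uniform and normal pair with unit variances. For the linear forms $\sqrt3Z_1\pm Z_2$, we have $\Omega=4^2+2\cdot2^2=24$, whereas
$$E\{(3Z_1^2-Z_2^2)^2\}\to\tfrac{81}5-6+3=\tfrac{11}{20}\cdot24.$$
This proves the last assertion of Theorem 1. The following remarks examine its hypotheses.

**Remark 1.** Among nonincreasing weights, log-concavity is necessary for (1.3) to hold for all $v$ and $\Lambda$. Take $Q=I$ and $\Lambda=\lambda I$, and put $M_j=E\,w(\lambda\chi_j^2)$. Then $E(X_1^2)=\lambda M_{v+2}/M_v$ and $E(X_1^2X_2^2)=\lambda^2M_{v+4}/M_v$. So (1.3) forces the sequence $\{M_{2j}\}_{j\ge1}$ to be log-concave. If $\lambda\to0$ and $2j\lambda\to r>0$, then $M_{2j}\to w(r)$ at every continuity point $r$. Hence $w$ agrees almost everywhere with a log-concave function.

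**Remark 2.** The ellipsoid cannot be replaced by an arbitrary symmetric convex body. On the $\ell_1$ ball in $\mathbb R^4$, with $\Lambda=\lambda I$ and $\lambda\to\infty$, the kurtosis of $X_1$ tends to $45/14>3$.

Nor can the normal mean be arbitrary. Truncate $N_2((h,1)^T,\mathrm{diag}(1,\lambda))$ to $x^Tx<2$, and let $\lambda\to0$ and then $h\to\infty$. The centered linear form $X_1-(EX_1/EX_2)X_2$ is asymptotically exponential up to an affine map, and its kurtosis tends to $9$.

**Remark 3.** For every symmetric $A$, including indefinite ones,
$$\mathrm{var}(X^TAX)\le3\,\mathrm{tr}\{(A\Sigma)^2\}.\tag{4.1}$$
To see this, use the coordinates of Section 2, and put $g=(A_{ii})$ and $\mathbf G=[G(s_i,s_j)]$. By (2.1) and $T\le1$,
$$\mathrm{var}(X^TAX)=\tfrac12\sum_{i,j}A_{ij}^2u(s_i,s_j)-\tfrac14g^T\mathbf Gg\le2\,\mathrm{tr}\{(A\Sigma)^2\}-\tfrac14g^T\mathbf Gg.$$
Admissibility, with $a_i=|g_i|^{1/2}$ and $b_i=a_i\,\mathrm{sgn}(g_i)$, gives $-2g^T\mathbf Gg\le|g|^T\mathbf G|g|$. The last display, applied to $\mathrm{diag}(|g_i|)$, gives $|g|^T\mathbf G|g|\le8\sum g_i^2\sigma_{ii}^2\le8\,\mathrm{tr}\{(A\Sigma)^2\}$. Thus (4.1) follows.

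The constant $3$ cannot be lowered to $2$. Take the unit ball in $\mathbb R^5$, with $\lambda_2=\dots=\lambda_5=\lambda$, in the limit $\lambda_1\to\infty$. Then $V=\sum_{i\ge2}X_i^2/\lambda$ has density proportional to $ye^{-y/2}(1-\lambda y)_+^{1/2}$. Given $V$, the variable $X_1$ is uniform on $x_1^2<1-\lambda V$. For $X^TAX=g_1X_1^2+g_2V/\lambda$, expansion in $\lambda$ gives
$$2\,\mathrm{tr}\{(A\Sigma)^2\}-\mathrm{var}(X^TAX)\to\tfrac2{15}g_1^2+\tfrac{16}3g_1g_2+48g_2^2\qquad(\lambda\to0).$$
This is negative at $(g_1,g_2)=(20,-1)$. We have not determined the best constant in (4.1).

**Remark 4.** For fixed $Q$ and $w$, the matrix $\Sigma^{-1}-\Lambda^{-1}$ is nondecreasing in $\Lambda$, both in the Loewner order. Indeed, let $\Lambda_t^{-1}=\Lambda^{-1}-tA$ with $A\ge0$. For $B\ge0$, Theorem 1 gives
$$\mathrm{tr}(B\Sigma_t')=\tfrac12\mathrm{cov}(X^TAX,X^TBX)\le\mathrm{tr}(B\Sigma_tA\Sigma_t).$$
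Hence $(\Sigma_t^{-1})'\ge-A=(\Lambda_t^{-1})'$.

Formula (2.1) also determines when the reconstruction problem has a solution. The answer below was proposed in [12] on numerical grounds and supported in [11] without a complete proof.

**Proposition 1.** *A positive definite $\Sigma$ arises by truncating some $N_v(0,\Lambda)$ to $x^Tx<\rho$ if and only if $\mathrm{tr}(\Sigma)+2\lambda_{\max}(\Sigma)<\rho$.*

*Proof.* By rotation invariance, it suffices to consider diagonal matrices. The densities on the ball proportional to $\exp(-\sum s_ix_i^2)$, with $(s_i)\in\mathbb R^v$ unrestricted, form a regular minimal exponential family. The mean map of such a family is a bijection onto the interior of the convex support [2, Theorem 9.2]. Here this interior is $\{\sigma_{ii}>0,\ \sum\sigma_{ii}<\rho\}$.

Define $H$ and $u$ as in Section 2, with $w$ the indicator of $[0,\rho)$. Then $u$ is finite and strictly decreasing on $\mathbb R$, and (2.1) still gives $u(s_i)=2\sigma_{ii}$. Moreover, $u(0)=E(\rho-X^TX)=\rho-\mathrm{tr}(\Sigma)$. Thus all the $s_i$ are positive exactly when the stated condition holds. □

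## 5. A monotonicity theorem

Fix $0<\varepsilon\le1$. For $s,t\ge0$, let
$$L_0(s)=\frac12\int_0^1e^{-sr}(1-r)^{-1/2}dr,\qquad L_1(s)=\frac32\int_0^1e^{-\varepsilon sr}(1-r)^{1/2}dr,$$
$$\xi(s)=\frac{L_1(s)}{L_0(s)},\qquad\eta(s)=\frac{\xi(s)-1}s,\qquad R(s,t)=\frac{\xi(t)-\xi(s)}{(t-s)\,\eta(s)\eta(t)}.$$

**Theorem 2.** *The function $\eta$ is positive, $R$ is nonincreasing in each argument, and*
$$m_0:=\frac{3(1+\varepsilon)}{2(3-\varepsilon)^2}\le R(s,t)\le m_1:=\frac{15}{10-6\varepsilon}<9m_0.$$

*Proof.* The main task is to show that $\eta$ is a concave function of $\xi$. As in [9], we work with power series coefficients.

Step 1 (Averaging and unimodality): Call a function or sequence *unimodal* if all its upper level sets are intervals in its domain. We use the following consequence of the variation diminishing property of the kernel $e^{\tau\omega}$ [6, Chapter 5, Theorem 3.1]. If $h$ is bounded and unimodal and $\pi$ is a nonzero nonnegative measure, then
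$$\tau\mapsto\int h(\omega)e^{\tau\omega}d\pi(\omega)\Big/\int e^{\tau\omega}d\pi(\omega)\quad\text{is unimodal}\tag{5.1}$$
where the denominator is finite. Indeed, $h$ minus any constant has sign pattern contained in $(-,+,-)$, so its transform cannot exhibit $(+,-,+)$.

Step 2 (Power series): Put $\delta=1-\varepsilon$. Consider the densities
$$f_0(z)=\tfrac12z^{-1/2},\qquad f_1(z)=\tfrac32\varepsilon^{-3/2}(z-\delta)_+^{1/2}$$
on $(0,1)$, with distribution functions $F_0,F_1$. Then
$$e^sL_j(s)=\int_0^1e^{sz}f_j(z)\,dz,\qquad e^s\,\frac{L_1(s)-L_0(s)}s=\int_0^1e^{sz}\{F_0(z)-F_1(z)\}\,dz.$$
Define
$$P(z)=\frac{f_1}{f_0}=3\varepsilon^{-3/2}\{z(z-\delta)_+\}^{1/2},\qquad S(z)=\frac{F_0-F_1}{f_0}=2z-2\varepsilon^{-3/2}z^{1/2}(z-\delta)_+^{3/2}.$$
For $k=0,1,\dots$, let $\xi_k$ and $\eta_k$ be the means of $P$ and $S$ under the density $(k+\frac12)z^{k-1/2}$. Expanding $e^{sz}$ gives
$$\xi(s)=\sum_k\pi_k(s)\xi_k,\qquad\eta(s)=\sum_k\pi_k(s)\eta_k,\tag{5.2}$$
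where the probabilities $\pi_k(s)$ are proportional to $s^k/\{k!(2k+1)\}$.

We have $\xi_0=1$, and integration by parts yields
$$\Delta_k:=\xi_{k+1}-\xi_k=\int_0^1z^{k+1/2}(1-z)P'(z)\,dz,\tag{5.3}$$
$$\eta_k=\frac{2k+1}{2k+3}\,\bar\Delta_k,\qquad\bar\Delta_k:=\frac{\Delta_0+\dots+\Delta_k}{k+1}=\frac{\xi_{k+1}-1}{k+1}.\tag{5.4}$$
As $P'\ge0$, the $\Delta_k$ are positive and decreasing. Thus $\{\xi_k\}$ is strictly increasing and concave, and $\eta_k>0$. It follows from (5.2) that $\eta(s)>0$. By monotone likelihood ratio, $\xi(s)$ is strictly increasing.

The sequence $\{\bar\Delta_k\}$ is convex. This follows from (5.3), because
$$\frac{1+z+\dots+z^k}{k+1}=\int_0^1\{z+(1-z)\tau\}^kd\tau$$
is convex in $k$.

Step 3 (Unimodality of $\{\eta_k-\gamma\xi_k\}$ for $\gamma\le0$): On $[\delta,1]$, the function $P$ is concave. So is $S$, since the derivative of $z^{1/2}(z-\delta)^{3/2}$ is the increasing function $\frac12\{z(z-\delta)\}^{1/2}(4-\delta/z)$.

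For $\gamma\le0$, the continuous function $S-\gamma P$ is therefore increasing on $[0,\delta]$ and concave on $[\delta,1]$. Hence it is unimodal. By (5.1), with $\omega=\log z$, so is $\{\eta_k-\gamma\xi_k\}$.

Step 4 (Unimodality for $\gamma>0$): Let $K=\sup\{k\ge1:\eta_k>\eta_{k-1}\}$, with $K=0$ if this set is empty. Step 3 with $\gamma=0$ shows that $\eta_{k+1}\ge\eta_k$ for all $k<K$. By Lemma 3 below, $\{(2k+3)\xi_k\}$ is then convex on $0\le k\le K$. On the other hand, (5.4) gives
$$(2k+3)\eta_k=2(\xi_{k+1}-1)-\bar\Delta_k,$$
which is concave by Step 2.

Hence, for every real $C$, the sequence $(2k+3)(\eta_k-\gamma\xi_k-C)$ is concave on $0\le k\le K$, and the set where it is positive is an interval. So $\{\eta_k-\gamma\xi_k\}$ is unimodal on this range. It is decreasing for $k\ge K$, and is therefore unimodal on $k\ge0$.

Step 5 (Monotonicity of $R$): Apply (5.1) to (5.2), with $\omega=k$ and $\tau=\log s$. By Steps 3 and 4, $\eta(s)-\gamma\xi(s)$ is unimodal for every real $\gamma$. Choosing $\gamma$ to be the slope of a chord of the curve $(\xi(s),\eta(s))$ shows that the arc between its endpoints lies on or above that chord. Thus $\eta$ is a concave function of $\xi$.

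Since $\xi(s)-1=s\eta(s)$, we have for $s\ne t$,
$$\frac1{R(s,t)}=\eta(s)-\{\xi(s)-1\}\,\frac{\eta(t)-\eta(s)}{\xi(t)-\xi(s)}.$$
The last quotient is nonincreasing in $t$ by concavity, and $\xi(s)\ge1$. So $R$ is nonincreasing in $t$. By symmetry and continuity, it is nonincreasing in each argument on $[0,\infty)^2$.

Step 6 (Range of $R$): The largest value of $R$ is
$$R(0,0)=1/\xi'(0)=\big(\tfrac23-\tfrac25\varepsilon\big)^{-1}=m_1.$$
As $s\to\infty$, expansion of the integrands at $r=0$ gives
$$L_0(s)=\frac1{2s}+\frac1{4s^2}+O(s^{-3}),\qquad L_1(s)=\frac3{2\varepsilon s}-\frac3{4\varepsilon^2s^2}+O(s^{-3}).$$
Hence $\xi(s)=3/\varepsilon-3(1+\varepsilon)/(2\varepsilon^2s)+O(s^{-2})$, and
$$\inf R=\lim_{s\to\infty}\lim_{t\to\infty}R(s,t)=\lim_{s\to\infty}\frac{s\{3/\varepsilon-\xi(s)\}}{(3/\varepsilon-1)\{\xi(s)-1\}}=m_0.$$
Finally, $m_1<9m_0$ because
$$9(1+\varepsilon)(5-3\varepsilon)-5(3-\varepsilon)^2=16\varepsilon(3-2\varepsilon)>0.\qquad\square$$

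**Lemma 3.** *If $k\ge1$ and $\eta_{k+1}\ge\eta_k$, then*
$$(2k+5)\xi_{k+1}-2(2k+3)\xi_k+(2k+1)\xi_{k-1}\ge0.$$

*Proof.* From $\xi_k=(2k+1)\int_0^1z^kf_1(z)\,dz$, we find
$$\xi_1=(9+6\delta)/5,\qquad \xi_2=(15+12\delta+8\delta^2)/7.$$
For $k=1$, the expression in the lemma thus equals $8\delta^2\ge0$.

Let $k\ge2$. The expression equals $(2k+5)\Delta_k-(2k+1)\Delta_{k-1}$. Suppose that it is negative. As the $\Delta_j$ decrease, each of $\Delta_0,\dots,\Delta_{k-1}$ then exceeds $\{1+4/(2k+1)\}\Delta_k$. Therefore
$$\frac{\bar\Delta_k}{\Delta_{k+1}}\ge\frac{\bar\Delta_k}{\Delta_k}>1+\frac{4k}{(k+1)(2k+1)}.$$
On the other hand, $(k+2)\bar\Delta_{k+1}=(k+1)\bar\Delta_k+\Delta_{k+1}$. By (5.4), the hypothesis $\eta_{k+1}\ge\eta_k$ is thus equivalent to
$$\frac{\bar\Delta_k}{\Delta_{k+1}}\le1+\frac{4(k+2)}{4k^2+8k+1}.$$
These two bounds are incompatible, because for $k\ge2$,
$$k(4k^2+8k+1)-(k+1)(k+2)(2k+1)=2k^3+k^2-6k-2>0.\qquad\square$$
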